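\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Threshold for the creation of $N$ solitons by interacting pulses\\
in the nonlinear Schr\"odinger model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The largest number of solitons that an initial condition of mass $M$ and
length $D$ can produce in the focusing nonlinear Schr\"odinger equation is
studied by means of the Zakharov--Shabat problem. It is proved that $N$
solitons require $DM>N\ln4$, whatever the shape, phase and chirp of the
initial condition. The exact threshold of $DM$ is shown to be
$N\ln4+\pi^{-2}\ln2\,\ln^2N+O(\ln N\ln\ln N)$. Both terms are attained by two
real pulses that are mirror images of each other. For two arbitrary pulses at
a distance $L$, the number of solitons is found up to a bounded error: it
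either stays bounded or grows linearly in $L$, at an explicit rate.
\end{abstract}

\maketitle

\section{Introduction}

Light pulses in fibers, beams in Kerr media and attractive Bose--Einstein
condensates are commonly modelled by the nonlinear Schr\"odinger (NLS)
equation
\begin{equation}
 iu_z+u_{xx}/2+|u|^2u=0,\qquad u(x,0)=U(x).
\end{equation}
The solitons contained in $U$ correspond to the eigenvalues
$\lambda_n=\xi_n+i\eta_n$, $\eta_n>0$, of the Zakharov--Shabat problem
\cite{ZS}. The $n$th soliton has amplitude $2\eta_n$ and velocity $-2\xi_n$.
By the number of solitons $N$ we always mean the number of these eigenvalues,
counted with multiplicity. The problem is not self-adjoint, so the usual
variational methods of counting do not apply.

The case of one pulse is well understood. Klaus and Shaw \cite{KS1,KS2} proved
that there are no solitons if $\int|U|dx\le\pi/2$. They also proved that a
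nonnegative single-hump pulse has only imaginary eigenvalues, and has at least
$N$ of them exactly when $\int U\,dx>(N-1/2)\pi$. Two pulses behave
differently \cite{AT,KS1,Desaix}. Tsoy and Abdullaev \cite{TA} showed that two
real rectangular pulses can create additional, moving solitons. They found the
separations at which eigenvalues cross the real axis, and suggested that the
total number of eigenvalues is finite. Imaginary eigenvalues of two boxes were
studied further in Ref.~\cite{FY}. For Schr\"odinger operators with two
distant complex potentials, Borisov and Zezyulin \cite{BZ} constructed long
ladders of eigenvalues and resonances.

General estimates control weighted sums of eigenvalues. The trace formula gives
$4\sum\eta_n\le\int|U|^2dx$, and Cuenin and Siegl \cite{CS} obtained
Lieb--Thirring inequalities for general non-self-adjoint Dirac operators. Such
estimates bound the number of eigenvalues with $\eta_n\ge\delta$ by a multiple
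of $1/\delta$. They do not bound $N$, and the solitons created by the
interaction of distant pulses have small $\eta_n$.

In this work we determine how many solitons an interaction can create. Let $U$
be any complex square-integrable function that vanishes outside an interval of
length $D$, and let $M=\int|U|^2dx$ be its mass. Any number of pulses is
allowed. The product $DM$ is scale invariant, and we define the threshold
\begin{equation}
 \mu_N=\inf\{DM:\ U\text{ has at least }N\text{ solitons}\}.
\end{equation}
The results of Klaus and Shaw and the Cauchy--Schwarz inequality give
$\mu_1=\pi^2/4$. They also show that a nonnegative single hump needs
$DM>\pi^2(N-1/2)^2$. Our main result is that the true threshold is linear in
$N$. For every $U$,
\begin{equation}
 DM\ \ge\ N\ln4+2D\sum_{n=1}^N\eta_n ,
 \label{bound}
\end{equation}
and, as $N\to\infty$,
\begin{equation}
 \mu_N=N\ln4+\frac{\ln2}{\pi^2}\,\ln^2N+O(\ln N\,\ln\ln N).
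 \label{main}
\end{equation}
Equivalently, the largest number of solitons at a given value $\mathcal E$ of
$DM$ is
\[
 \frac{\mathcal E}{\ln4}-\frac{\ln^2\mathcal E}{2\pi^2}
 +O(\ln\mathcal E\,\ln\ln\mathcal E).
\]
To this accuracy the optimum is reached by two real pulses. Thus the mechanism
observed in Ref.~\cite{TA} is asymptotically the most efficient one possible.

To our knowledge, neither coefficient in Eq.~(\ref{main}) has been found
before. The closest results concern polynomials: $k$ zeros on the unit circle
raise the maximum modulus of a monic polynomial of degree $n$ by a factor of at
least $1+ck/n$, and this order is correct \cite{TV,Totik}. Our proof of
Eq.~(\ref{bound}) uses a device from that subject, due to Erd\H{o}s and
Tur\'an \cite{ET}.

Section~\ref{sec:dir} collects the facts about the scattering problem that we
need. In Sec.~\ref{sec:res} we first count the solitons of two arbitrary
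pulses, then bound the threshold from below, and finally construct pulses that
reach it. Section~\ref{sec:conc} contains the conclusions. Throughout, $c$ and
$C$ denote positive constants that may change from line to line.

\section{Direct and inverse scattering problems}
\label{sec:dir}

The Zakharov--Shabat system is
\begin{equation}
 \psi_{1x}=-i\lambda\psi_1+U\psi_2,\qquad
 \psi_{2x}=i\lambda\psi_2-U^*\psi_1 .
\end{equation}
The solution equal to $(e^{-i\lambda x},0)$ to the left of the support of $U$
equals $(a(\lambda)e^{-i\lambda x},b(\lambda)e^{i\lambda x})$ to the right of
it. The eigenvalues are the zeros of $a$ in the half-plane $\im\lambda>0$. We
write $\lambda=\xi+i\eta$ and $f^\#(\lambda)=[f(\lambda^*)]^*$. The following
facts are standard \cite{FT,AS}.

(i) The functions $a$ and $b$ are entire, and $|a|^2+|b|^2=1$ on the real
axis. If $U$ is supported in $[0,D]$, then each of $a-1$, $b^\#$ and
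$e^{2i\lambda D}b$ has the form $\int_0^D\phi(s)e^{2i\lambda s}ds$ with an
integrable $\phi$. These three functions therefore tend to zero as
$\lambda\to\infty$ in the closed upper half-plane.

(ii) The coefficients of $e^{i\alpha}U(x-L)$ are
$(a,e^{-i(2\lambda L+\alpha)}b)$, those of $U^*(-x)$ are $(a,b^\#)$, and those
of $U^*(x)$ are $(a^\#(-\lambda),b^\#(-\lambda))$. The scaling $U\to DU(Dx)$
multiplies the mass and all eigenvalues by $D$.

(iii) If $U=U_1+U_2$ and the support of $U_1$ lies to the left of that of
$U_2$, multiplication of the transfer matrices gives
\begin{equation}
 a=a_1a_2-b_1b_2^\# .
 \label{comp}
\end{equation}

(iv) The mass is given by the trace formula
\begin{equation}
 M=4\sum_n\eta_n-\frac2\pi\int_{-\infty}^{\infty}\ln|a(\xi)|\,d\xi .
 \label{trace}
\end{equation}
This is the $1/\eta$ term of the Poisson--Jensen formula for $\ln|a(i\eta)|$,
since $a(i\eta)=1-M/(2\eta)+o(1/\eta)$. It holds for every square-integrable
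$U$ with compact support, also when $a$ has real or multiple zeros.

(v) Every Schwartz function $b(\xi)$ with $\max|b|<1$ is the coefficient $b$ of
a unique Schwartz potential $U$ for which $a$ has no zeros in
$\im\lambda\ge0$ (Ref.~\cite{FT}, Part~I, Chap.~II). By the right Marchenko
equation, $U=0$ for $x>x_0$ if $\int(b/a)e^{i\xi s}d\xi=0$ for all $s>2x_0$.
By the left one, $U=0$ for $x<x_0$ if $\int(b^*/a)e^{-i\xi s}d\xi=0$ for all
$s<2x_0$.

\section{Results}
\label{sec:res}

\subsection{Interaction of two pulses of arbitrary shape}
\label{sec:two}

\subsubsection{Number of eigenvalues}

Let $U_1$ and $U_2$ be supported in $[-w_1,0]$ and $[0,w_2]$, and consider
$U(x)=U_1(x)+e^{i\alpha}U_2(x-L)$ with $L\ge0$. We show that
\begin{equation}
 \Bigl|N-\frac{|\Omega|}{\pi}L\Bigr|\le C,\qquad
 \Omega=\{\xi\in\mathbb R:\ |b_1(\xi)|^2+|b_2(\xi)|^2>1\}.
 \label{law}
\end{equation}
Here $|\Omega|$ is the total length of $\Omega$, and $C$ depends on the pulses
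but not on $L$ or $\alpha$.

By Eq.~(\ref{comp}), $a=A-Be^{i(2\lambda L+\alpha)}$ with $A=a_1a_2$ and
$B=b_1b_2^\#$. On the real axis $|A|^2-|B|^2=1-|b_1|^2-|b_2|^2$, so $\Omega$
is the set where $|B|>|A|$. The case $B\equiv0$ is trivial, and we exclude it.
By (i) there is a radius $R_0$, independent of $L$ and $\alpha$, such that
$|A-1|+|B|<1/2$ for $|\lambda|\ge R_0$, $\im\lambda\ge0$.

The entire functions $A$, $B$ and $AA^\#-BB^\#$ have finitely many zeros in
$[-R_0,R_0]$. These points divide the segment into fixed open intervals $I$.
On each of them one of the two terms of $a$ is strictly larger in modulus, and
$a$ equals that term times a factor with positive real part. Hence, with an
error of at most $\pi$, the increment of the argument along $I$ is
\begin{equation}
 \Delta_I\arg a\simeq
 \begin{cases}
  2L|I|+\Delta_I\arg B, & I\subset\Omega,\\
  \Delta_I\arg A, & \text{otherwise}.
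 \end{cases}
 \label{wind}
\end{equation}
The increments of $\arg A$ and $\arg B$ are finite by analyticity and do not
depend on $L$ or $\alpha$.

Real zeros of $a$ can occur only at the division points, and their orders are
bounded uniformly. Indeed, let $B$ vanish to order $k\ge0$ at such a point. The
difference of the functions $a$ for two distinct pairs $(L,e^{i\alpha})$
vanishes there to order at most $k+1$. So the order of $a$ exceeds $k+1$ for at
most one pair.

Now apply the argument principle to the upper half-disc of radius $R_0$,
passing above the real zeros. The semicircle and the indentations contribute
$O(1)$. Summing Eq.~(\ref{wind}) gives $2\pi N=2L|\Omega|+O(1)$, which is
Eq.~(\ref{law}).

The eigenvalues form a ladder of the type found in Ref.~\cite{BZ}. Near a
closed interval of $\Omega$ on which $A\ne0$, the function $\gamma=\ln(B/A)$ is
analytic. There $a=0$ is equivalent to
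$\lambda=\sigma_m+i\gamma(\lambda)/(2L)$, where $\sigma_m=(\pi m-\alpha/2)/L$
and $m$ is an integer. For large $L$ and each $\sigma_m$ in the interval, the
contraction principle gives a root
\begin{equation}
 \lambda=\sigma_m+\frac{i\gamma(\sigma_m)}{2L}+O(L^{-2}).
\end{equation}
These roots have positive imaginary parts of order $1/L$, and their real parts
are spaced by $\pi/L+O(L^{-2})$. Such intervals exhaust $\Omega$ up to finitely
many points, so all but $o(L)$ of the solitons are moving.

\subsubsection{Rectangular pulses}

For a box of amplitude $Q$, width $w$ and area $S=Qw$, one has
$|b|=S|\sin y|/y$ with $y=w(\xi^2+Q^2)^{1/2}$ \cite{TA}. For two equal boxes,
$\Omega$ is therefore nonempty exactly when $\sqrt2\,S|\sin y|>y$ for some
$y\ge S$.

The maximum of $|\sin y|/y$ on $y\ge S$ is reached either at $y=S$ or at a
positive root $y_m$ of $\tan y=y$, where it equals $(1+y_m^2)^{-1/2}$. Thus
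$\Omega\ne\emptyset$ if and only if $|\sin S|>1/\sqrt2$, or $s_m<S\le y_m$ for
some $m$, where $s_m=[(1+y_m^2)/2]^{1/2}$. For $S\ge11\pi/4$ the set $\Omega$
is always nonempty, because $[S,\sqrt2S)$ is longer than $\pi$. Since
$y_1\approx4.49$ and $y_2\approx7.73$, we find that $N$ is bounded in $L$ if
and only if
\begin{equation}
 S\in(0,\pi/4]\cup[3\pi/4,s_1]\cup[7\pi/4,s_2],\qquad
 s_1\approx3.26,\quad s_2\approx5.51 .
\end{equation}
These are the windows in which Ref.~\cite{TA} found no crossings of the real
axis. For every other area, $N$ is finite at each $L$ but grows linearly with
$L$. For example, at $S=\pi/(2\sqrt2)$ neither box contains a soliton, yet
$\Omega=(-Q,Q)$ and $N=L/(\sqrt2\,w)+O(1)$. In particular, the mass and the
area together do not bound $N$, which is why the length enters
Eq.~(\ref{bound}).

\subsection{Lower bound for the threshold}
\label{sec:low}

By (ii) we may take $U$ to be supported in $[0,1]$. Call an entire function $f$
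\emph{admissible} if it has exponential type at most $1$ and $|f|\le1$ on the
real axis. Put $J(f)=-\int\ln|f(\xi)|d\xi$. By (i), $e^{-i\lambda}a(\lambda)$
is admissible.

\subsubsection{Separation of the zeros}

Let $\lambda_1,\dots,\lambda_N$ be eigenvalues of $U$, with $N\ge1$; there may
be others. For $t=(t_1,\dots,t_N)\in\mathbb R^N$ define the entire function
\begin{equation}
 f_t(\lambda)=e^{-i\lambda}a(\lambda)
 \prod_{n=1}^N\frac{\lambda-t_n}{\lambda-\lambda_n}.
\end{equation}
As $R\to\infty$, $\int_{-R}^R\ln|(\xi-\lambda_n)/(\xi-t_n)|d\xi\to\pi\eta_n$
for any $t_n$. Hence Eq.~(\ref{trace}) gives
\begin{equation}
 M\ge\frac2\pi J(f_t)+2\sum_{n=1}^N\eta_n
 \label{MJ}
\end{equation}
whenever $f_t$ is admissible.

Following the idea of Ref.~\cite{ET}, we push the zeros apart. Consider the set
of $t$ for which $f_t$ is admissible. It contains $(\xi_1,\dots,\xi_N)$,
because $|\xi-\xi_n|\le|\xi-\lambda_n|$. It is closed. It is also bounded,
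because the monic polynomials $\prod(\xi-t_n)$ are uniformly bounded on a
segment where $a\ne0$. Choose $t$ in this set with the largest $\sum t_n^2$,
order it so that $t_1\le\dots\le t_N$, and write $f=f_t$. Then
\begin{equation}
 \max_{[t_j,t_{j+1}]}|f|=1,\qquad j=1,\dots,N-1.
 \label{touch}
\end{equation}
Otherwise, replace $t_j$ and $t_{j+1}$ by $t_j-\delta$ and $t_{j+1}+\delta$.
This subtracts a positive constant from $(\xi-t_j)(\xi-t_{j+1})$, so $|f|$ does
not increase outside $(t_j-\delta,t_{j+1}+\delta)$. Inside this interval $|f|$
stays below $1$ for small $\delta>0$. The sum $\sum t_n^2$ increases, which is
a contradiction.

\subsubsection{The leading term}

On the real axis write
\[
 |f|=\sin\theta=e^{-h},\qquad 0\le\theta\le\pi/2,\qquad p=1-|\theta'|.
\]
The function $\theta$ is continuous, and it is analytic outside a discrete set.
The entire function $\rho=1-ff^\#$ has type at most $2$. On the real axis
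$\rho=\cos^2\theta$ and $\rho\le2h$. Thus $e^{2i\lambda}\rho$ is bounded in the
upper half-plane, and
\begin{equation}
 \ln|\rho(\xi+i\eta)|\le2\eta+(P_\eta*\ln\rho)(\xi)\le2\eta,\qquad
 P_\eta(s)=\frac{\eta}{\pi(s^2+\eta^2)} .
 \label{pois}
\end{equation}

Define $v(\lambda)=|\im\zeta|$, where $\sin^2\zeta=\rho(\lambda)$.
Equivalently, $v=\mathcal G(1-2\rho)/2$, where $\mathcal G$ is the Green
function of $\mathbb C\setminus[-1,1]$ with the pole at infinity, extended by
zero to $[-1,1]$. So $v$ is continuous and subharmonic, and it vanishes on the
real axis. Moreover,
\begin{equation}
 v\le\sinh v\le|\rho|^{1/2},\qquad v\le\ln(1+2|\rho|^{1/2}).
 \label{vrho}
\end{equation}
By Eqs.~(\ref{pois}) and (\ref{vrho}), $v-\eta$ is bounded above for
$\eta\ge0$, and the maximum principle gives $v\le\eta$. Therefore
\[
 W(\xi+i\eta)=\eta-v(\xi+i\eta)
\]
is superharmonic in the upper half-plane, and $0\le W\le\eta$.

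Near a real point with $0<\rho<1$ we can take for $\zeta$ the analytic
continuation of $\pi/2-\theta$. This gives
\begin{equation}
 p(\xi)=\lim_{\eta\to+0}W(\xi+i\eta)/\eta\ \ge0 .
 \label{pW}
\end{equation}
The resulting bound $|\theta'|\le1$ is the classical Bernstein--Szeg\H{o}
inequality \cite{Boas}.

Since $\theta(t_j)=0$, Eq.~(\ref{touch}) now implies $t_{j+1}-t_j\ge\pi$. The
intervals $G_j=[t_j-\pi/2,t_j+\pi/2]$ have disjoint interiors, and
$\theta(\xi)\le|\xi-t_j|$ on $G_j$. Consequently,
\begin{equation}
 \int_{G_j}h\,d\xi\ge-2\int_0^{\pi/2}\ln\sin s\,ds=\pi\ln2 .
 \label{cell}
\end{equation}
Thus $J(f)\ge N\pi\ln2$, and Eq.~(\ref{MJ}) proves Eq.~(\ref{bound}).

\subsubsection{The logarithmic correction}

Equality in Eq.~(\ref{cell}) would need $p=0$ on $G_j$. We show that $p$ cannot
be too small there if $\rho$ is small away from the intervals $G_j$.

Put $X=J(f)-(N-1)\pi\ln2$ and $G=\bigcup G_j$, and denote complements in
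$\mathbb R$ by a superscript $c$. Between $t_j$ and $t_{j+1}$ the angle
$\theta$ goes from $0$ to $\pi/2$ and back, so
$\int h|\theta'|d\xi\ge(N-1)\pi\ln2$. Together with Eq.~(\ref{cell}), this
gives
\begin{equation}
 \int_{\mathbb R}hp\,d\xi\le X,\qquad \int_{G^c}h\,d\xi\le X .
 \label{X}
\end{equation}
We shall prove that
\begin{equation}
 X\ge\frac{\ln2}{2\pi}\ln^2N-C\ln N\ln\ln N .
 \label{goal}
\end{equation}
We may assume that $N$ is large and that $X\le\ln^2N$. Put
$\varepsilon=1/\ln N$. All constants in the following four steps are absolute.

\emph{(a) A lower bound for $p$.} For any $Y,Z>0$ and $H=Y+Z$,
\begin{equation}
 p(\xi)\ge\frac{Z}{\pi H}\int\frac{W(s+iY)\,ds}{(|\xi-s|+2H)^2}.
 \label{plow}
\end{equation}
To see this, note that in the strip $0<\eta<H$ the bounded superharmonic
function $W$ dominates the harmonic function with the same boundary values. By
Eq.~(\ref{pW}) and the Poisson formula for the strip,
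\[
 p\ge H^{-1}\,\kappa*W(\cdot+iH),\qquad
 \kappa(s)=\frac{\pi}{4H}\sech^2\frac{\pi s}{2H}.
\]
Here $\int\kappa\,ds=1$ and $\int|s|\kappa\,ds=(2H/\pi)\ln2<H$. Since $W\ge0$,
comparison in the half-plane $\eta>Y$ gives
$W(\cdot+iH)\ge P_Z*W(\cdot+iY)$. Finally, Jensen's inequality yields
\[
 (\kappa*P_Z)(s)\ge\frac Z\pi\int\frac{\kappa(r)\,dr}{(|s|+|r|+Z)^2}
 \ge\frac{Z}{\pi(|s|+2H)^2},
\]
and Eq.~(\ref{plow}) follows.

\emph{(b) The set $G$ has few long gaps.} Call the gap between $G_j$ and
$G_{j+1}$ long if its length exceeds $\varepsilon$. For a long gap, let
$\Gamma$ be its part of length $\varepsilon$ adjacent to $G_j$, and let
$\bar\rho$ be the mean of $\rho$ over $\Gamma$.

If $\bar\rho\ge(\varepsilon/6)^{4\pi}$, then
$\int_\Gamma h\,d\xi\ge\varepsilon\bar\rho/2\ge c\varepsilon^{14}$.

Suppose instead that $\bar\rho<(\varepsilon/6)^{4\pi}$. We have $\ln\rho\le0$
on the real axis, and $P_\varepsilon(s)\ge1/(2\pi\varepsilon)$ for
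$|s|\le\varepsilon$. Hence Eq.~(\ref{pois}) and the concavity of the logarithm
give
\[
 \ln|\rho(s+i\varepsilon)|\le2\varepsilon+\frac1{2\pi}\ln\bar\rho,
 \qquad s\in\Gamma .
\]
By Eq.~(\ref{vrho}), $v(s+i\varepsilon)\le e^\varepsilon\varepsilon/6$, so
$W(s+i\varepsilon)\ge\varepsilon/2$ on $\Gamma$. Equation~(\ref{plow}) with
$Y=\varepsilon$ and $Z=1$ gives $p\ge c\varepsilon^2$ on $G_j$. Then
$\int_{G_j}hp\,d\xi\ge c\varepsilon^2$ by Eq.~(\ref{cell}).

Each long gap thus contributes at least $c\varepsilon^{14}$ to one of the
integrals in Eq.~(\ref{X}), and different gaps use disjoint sets. So there are
at most $C\ln^{16}N$ long gaps. Let $E$ be the union of $G$ and all the
remaining gaps. It consists of at most $C\ln^{16}N$ intervals, and
$\pi N\le|E|\le4N$.

\emph{(c) Reduction to a correlation integral.} From now on, $Y=\ln N$ and
$Z=\ln^2N$, so that $Z/H\ge1-\varepsilon$. Attach each filled gap to the
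interval $G_j$ on its left. This divides $E$ into intervals $E_j\supset G_j$
with $|E_j|\le\pi+\varepsilon\le H$.

For $\xi'\in G_j$ and $\xi\in E_j$ we have $|\xi'-s|+2H\le|\xi-s|+3H$. Insert
this into the bound (\ref{plow}) for $p(\xi')$ and average over $\xi\in E_j$.
Then multiply by $h(\xi')$, integrate over $G_j$ using Eq.~(\ref{cell}), and
sum over $j$. By Eq.~(\ref{X}),
\begin{equation}
 X\ge(1-2\varepsilon)\frac{\ln2}{\pi}\int\frac{F(s)\,ds}{(|s|+3H)^2},\qquad
 F(s)=\int_EW(\xi+s+iY)\,d\xi\ge0 .
 \label{corr}
\end{equation}

\emph{(d) A lower bound for $F$.} Put $\beta=P_Y*\rho$. Equation~(\ref{pois})
and Jensen's inequality give $|\rho(\xi+iY)|\le e^{2Y}\beta(\xi)$. Hence, by
Eq.~(\ref{vrho}),
\begin{equation}
 W(\xi+iY)\ge-\ln\bigl(N^{-1}+2\sqrt{\beta(\xi)}\,\bigr).
 \label{Wbeta}
\end{equation}
For an interval $I$ of length at most $4N$, with indicator function $\chi_I$,
\[
 \int_{I^c}P_Y*\chi_I\,d\xi=\int P_Y(s)\min(|s|,|I|)\,ds\le CY\ln N .
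\]
We have $\rho\le1$ on $E$ and $\int_{E^c}\rho\,d\xi\le2X$. Summing over the
components of $E$, we obtain
\begin{equation}
 \int_{E^c}\beta\,d\xi\le C\ln^{18}N .
 \label{beta}
\end{equation}

Let $\Lambda=\ln^{20}N$ and $9\Lambda\le|s|\le N/\Lambda$. By step (b), $E$
contains a half-open interval of length $|s|$. Send each point $\xi$ of this
interval to the first point of the sequence $\xi+s,\xi+2s,\dots$ that lies
outside $E$. This map is injective and piecewise a translation. Therefore the
set $(E+s)\setminus E$ has measure at least $|s|$.

By Eq.~(\ref{beta}), the part of $E^c$ where $\beta>\Lambda/|s|$ has measure at
most $C|s|/\ln^2N\le\varepsilon|s|$. On the rest of $(E+s)\setminus E$ we apply
Eq.~(\ref{Wbeta}) with $N^{-1}\le(\Lambda/|s|)^{1/2}$. This gives
\[
 F(s)\ge(1-\varepsilon)\frac{|s|}{2}\ln\frac{|s|}{9\Lambda}.
\]
In this range $3H\le\varepsilon|s|$. Taking both signs of $s$ in
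Eq.~(\ref{corr}), we arrive at
\[
 X\ge(1-C\varepsilon)\frac{\ln2}{\pi}
 \int_{9\Lambda}^{N/\Lambda}\ln\frac{s}{9\Lambda}\,\frac{ds}{s}
 =(1-C\varepsilon)\frac{\ln2}{2\pi}\ln^2\frac{N}{9\Lambda^2}.
\]
This proves Eq.~(\ref{goal}). Combining it with Eq.~(\ref{MJ}), we obtain
\begin{equation}
 \mu_N\ge N\ln4+\frac{\ln2}{\pi^2}\ln^2N-C\ln N\ln\ln N .
 \label{lower}
\end{equation}

\subsection{Two real pulses that reach the threshold}
\label{sec:up}

Equations (\ref{law}) and (\ref{trace}) suggest two pulses with $|b|^2$
slightly above $1/2$ in a wide band and small outside it. As in
Ref.~\cite{Wahls}, we obtain compact support by prescribing a band-limited
coefficient $b$. The second term of Eq.~(\ref{main}) is fixed by the decay of
$|b|$ at the edges of the band.

\subsubsection{Construction of the pulses}

Fix an even Schwartz function $K\ge0$ with $K(0)>0$ and $\int K\,d\xi=1$, whose
Fourier transform is supported in $[-1,1]$. For large $\ell$ put
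$I=[-\ell,\ell]$, $d=\bigl||\xi|-\ell\bigr|$ and
\begin{equation}
 \omega(\xi)=\frac{e^{-\sqrt{d/\ell}}}{1+d},\qquad
 \Phi=K*\Bigl(\frac12\chi_{[-\ell-R,\ell+R]}+\frac\omega8\Bigr).
\end{equation}
The function $\Phi$ is even, Schwartz, and of exponential type at most $1$. If
$R\ge1$ is a sufficiently large constant, then
\begin{gather}
 c\,\omega\le\Phi\le5/8,\qquad |\Phi'|\le C,\qquad
 \int|\Phi-\chi_I/2|\,d\xi\le C\ln\ell,\label{Phi1}\\
 \Phi>1/2\ \text{ on }I,\qquad
 \Phi\le1/4\ \text{ for }|\xi|\ge\ell+2R.\label{Phi2}
\end{gather}
Here and below $R$, $c$ and $C$ do not depend on $\ell$.

Indeed, $\omega$ changes by a bounded factor on a unit interval. This gives
$K*\omega/8\ge c\,\omega$, with $c$ independent of $R$. The other bounds in
Eq.~(\ref{Phi1}) follow from $\omega\le1$ and
$\int\omega\,d\xi=O(\ln\ell)$. On $I$ we have
\[
 \Phi-\frac12\ge c\,\omega-\frac12\int_{|s|>R+d}K\,ds
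 \ge\frac{c}{e(1+d)}-\frac{C_K}{(R+d)^2},
\]
where $C_K$ depends only on $K$. The right-hand side is positive for large $R$.
For $|\xi|\ge\ell+2R$ we have
$\Phi\le1/8+\frac12\int_{|s|>R}K\,ds\le1/4$.

We use Akhiezer's factorization theorem (Ref.~\cite{Boas}, Sec.~7.5). It
implies that a nonnegative integrable function $\Phi$ of type at most $1$
equals $|g|^2$ on the real axis, where
$g(\lambda)=\int_0^1\phi(s)e^{i\lambda s}ds$, $\phi\in L^2$, and $g$ is outer
in the upper half-plane. The last property means that
$\ln|g(\cdot+i\eta)|=P_\eta*\ln|g|$. Since $g$ is band-limited and decays
rapidly, it is a Schwartz function. We normalize it by $g(0)>0$. The uniqueness
of the outer function then gives $g(-\xi)=g^*(\xi)$.

Let $V$ be the potential given by (v) for $b_V=g^\#$. It is real, by (ii) and
uniqueness. The function $1/a_V$ is bounded and analytic in the upper
half-plane, and both $g$ and $e^{i\lambda}g^\#$ belong to the Hardy space $H^2$
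there. So the two integrals in (v) vanish for $s>1$ and for $s<0$,
respectively. Hence $V$ is supported in $[0,1/2]$. We take
\begin{equation}
 U(x)=V(x)+V(1-x).
\end{equation}
This initial condition is smooth, real and symmetric, with $D=1$. By (ii) and
Eq.~(\ref{comp}),
\begin{equation}
 a=a_V^2-(g^\#)^2e^{2i\lambda}.
 \label{amirror}
\end{equation}
On the real axis the two terms have moduli $1-\Phi$ and $\Phi$.
Equation~(\ref{trace}) for $V$, together with Eq.~(\ref{Phi1}), gives the mass
of $U$:
\begin{equation}
 M=-\frac2\pi\int\ln(1-\Phi)\,d\xi=\frac{4\ell}{\pi}\ln2+O(\ln\ell).
 \label{mass}
\end{equation}

\subsubsection{Number of eigenvalues}

Let $N_\ell$ be the number of solitons of $U$. Then $2\pi N_\ell$ is the
increment of $\arg a$ along the real axis, passing above any real zeros. We
divide the axis into three regions.

\emph{(a) The region $|\xi|\ge\ell+2R$.} Here the first term of
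Eq.~(\ref{amirror}) dominates. As in Eq.~(\ref{wind}), the increment is that of
$2\arg a_V$, up to $O(1)$. The function $\arg a_V$ is the Hilbert transform of
$\frac12\ln(1-\Phi)$. The latter function and its derivative are uniformly
bounded, and its $L^1$ norm is $O(\ell)$. Splitting the singular integral at
distances $1$ and $\ell$, we find $\arg a_V=O(\ln\ell)$. So this region
contributes $O(\ln\ell)$.

\emph{(b) The region $\ell\le|\xi|\le\ell+2R$.} We use Backlund's argument
(Ref.~\cite{Titch}, Sec.~9.4). Shift each of the two segments upward by a small
amount, so that it passes above the real zeros and below all eigenvalues. At
its outer end $\lambda_0$ we have $|a(\lambda_0)|\ge1/3$, by Eq.~(\ref{Phi2})
and continuity. Also, $|a(\lambda)|\le e^{2|\eta|}$ everywhere, because
$e^{-i\lambda}a$ is admissible.

The real part of $a/a(\lambda_0)$ on the segment therefore extends to an entire
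function that equals $1$ at $\lambda_0$ and is uniformly bounded in the disc
$|\lambda-\lambda_0|\le4R$. By Jensen's formula it has $O(1)$ zeros on the
segment. Between consecutive zeros $\arg a$ changes by at most $\pi$. So this
region contributes $O(1)$.

\emph{(c) The band $I$.} Here the second term dominates, and the increment is
$4\ell-2\Delta_I\arg g+O(1)$. Since $g$ is outer and has no real zeros, the
Cauchy--Riemann equations give
\[
 \frac{d}{d\xi}\arg g=\frac1{2\pi}\,\mathrm{p.v.}\!\int
 \frac{\ln\Phi(\xi)-\ln\Phi(s)}{(\xi-s)^2}\,ds .
\]
After integration over $\xi\in I$, the part with $s\in I$ cancels by
antisymmetry. Thus
\begin{equation}
 \Delta_I\arg g=\frac1{2\pi}\int_{I^c}ds\int_I
 \frac{\ln\Phi(\xi)-\ln\Phi(s)}{(\xi-s)^2}\,d\xi .
\end{equation}
Let $r=|s|-\ell$. For $r\le1$ the numerator is $O(\min(1,|\xi-s|))$, by
Eqs.~(\ref{Phi1}) and (\ref{Phi2}), and the contribution is $O(1)$. For $r\ge1$
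the numerator is at most $\ln r+\sqrt{r/\ell}+C$. Counting both sides of the
band, we obtain
\[
 \Delta_I\arg g\le\frac1\pi\int_1^\infty
 \bigl(\ln r+\sqrt{r/\ell}+C\bigr)\frac{2\ell\,dr}{r(r+2\ell)}+C
 \le\frac{\ln^2\ell}{2\pi}+C\ln\ell .
\]

The three regions together give
\begin{equation}
 2\pi N_\ell\ge4\ell-\frac1\pi\ln^2\ell-C\ln\ell .
\end{equation}
For a given large $N$, choose $4\ell=2\pi N+\pi^{-1}\ln^2N+C'\ln N$ with a
sufficiently large constant $C'$. Then $N_\ell\ge N$, and Eq.~(\ref{mass})
yields
\begin{equation}
 \mu_N\le N\ln4+\frac{\ln2}{\pi^2}\ln^2N+C\ln N .
 \label{upper}
\end{equation}
Equations (\ref{lower}) and (\ref{upper}) prove Eq.~(\ref{main}).

\section{Conclusion}
\label{sec:conc}

An initial condition of mass $M>0$ and length $D$ produces fewer than
$DM/\ln4$ solitons, and the constant $\ln4$ is optimal. The threshold for $N$
solitons exceeds $N\ln4$ by $\pi^{-2}\ln2\,\ln^2N$, up to terms of lower order.
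Both terms are attained by a real symmetric pair of pulses. To this accuracy
nothing is gained by phase shifts, chirps or additional pulses. Equations
(\ref{bound}) and (\ref{main}) also hold for the Manakov system. Indeed,
Sec.~\ref{sec:low} uses only the admissibility of $e^{-i\lambda}a$ and the
trace formula, which remain valid there, and the examples of Sec.~\ref{sec:up}
can be placed in one component.

For two fixed pulses, the number of solitons is $L|\Omega|/\pi+O(1)$, where
$\Omega$ is the set on which $|b_1|^2+|b_2|^2>1$. The additional solitons of
Ref.~\cite{TA} are thus the first members of a family that grows without bound
with the separation.

We have not determined the individual thresholds $\mu_N$ for $N\ge2$, or
whether the factor $\ln\ln N$ in Eq.~(\ref{lower}) can be removed.

\begin{thebibliography}{99}
\bibitem{ZS} V. E. Zakharov and A. B. Shabat, Sov. Phys. JETP \textbf{34}, 62
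(1972).
\bibitem{KS1} M. Klaus and J. K. Shaw, Phys. Rev. E \textbf{65}, 036607 (2002).
\bibitem{KS2} M. Klaus and J. K. Shaw, SIAM J. Math. Anal. \textbf{34}, 759
(2003).
\bibitem{AT} F. Kh. Abdullaev and E. N. Tsoy, Physica D \textbf{161}, 67
(2002).
\bibitem{Desaix} M. Desaix, D. Anderson, L. Helczynski, and M. Lisak,
Phys. Rev. Lett. \textbf{90}, 013901 (2003).
\bibitem{TA} E. N. Tsoy and F. Kh. Abdullaev, \emph{Interaction of pulses in
nonlinear Schr\"odinger model}, arXiv:nlin/0303061.
\bibitem{FY} H. Fujishima and T. Yajima, arXiv:1410.7194.
\bibitem{BZ} D. I. Borisov and D. A. Zezyulin, \emph{Sequences of closely
spaced resonances and eigenvalues for bipartite complex potentials},
arXiv:1908.06384.
\bibitem{CS} J.-C. Cuenin and P. Siegl, \emph{Eigenvalues of one-dimensional
non-self-adjoint Dirac operators and applications}, arXiv:1705.04833.
\bibitem{TV} V. Totik and P. P. Varj\'u, Acta Sci. Math. (Szeged) \textbf{73},
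593 (2007).
\bibitem{Totik} V. Totik, Proc. Amer. Math. Soc. \textbf{140}, 3531 (2012).
\bibitem{ET} P. Erd\H{o}s and P. Tur\'an, Ann. of Math. \textbf{51}, 105
(1950).
\bibitem{FT} L. D. Faddeev and L. A. Takhtajan, \emph{Hamiltonian Methods in
the Theory of Solitons} (Springer, Berlin, 1987).
\bibitem{AS} M. J. Ablowitz and H. Segur, \emph{Solitons and the Inverse
Scattering Transform} (SIAM, Philadelphia, 1981).
\bibitem{Boas} R. P. Boas, \emph{Entire Functions} (Academic Press, New York,
1954).
\bibitem{Wahls} S. Wahls, \emph{Generation of time-limited signals in the
nonlinear Fourier domain via $b$-modulation}, in Proc. European Conference on
Optical Communication (2017).
\bibitem{Titch} E. C. Titchmarsh, \emph{The Theory of the Riemann
Zeta-Function}, 2nd ed. (Oxford University Press, Oxford, 1986).
\end{thebibliography}

\end{document}
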